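\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ring}{\mathbb{A}}
\newcommand{\free}{\mathbb{B}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Res}{Res}

\title{A signed bijection for higher-genus maps with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lepoutre explained bijectively why the series of maps of genus $g$ is rational in a series of trees, and asked for an extension that keeps track of vertex degrees. We give such an extension for all degrees, and more generally for bipartite maps whose black and white degrees are controlled separately. The main tool is a signed correspondence between maps and unicellular mobiles that carry no labels. It comes from the Euler characteristic of a set of flows on the map.

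We deduce that, for bounded degrees, the series of rooted bipartite maps of genus $g\geq1$ equals $N_g/\Delta^{5g-3}$. Here $N_g$ is an integer Laurent polynomial in the series of trees, $\Delta$ is an explicit irreducible resultant, and the exponent cannot be lowered.

\textbf{keywords:} maps, hypermaps, higher genus, mobiles, flow polytope, rationality.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{map} of genus $g$ is a connected graph drawn on the closed orientable surface of genus $g$ so that every face is a disc. A striking feature of the enumeration of maps is that one change of variables makes the generating series rational in all genera at once.

\begin{thm}[Bender and Canfield \cite{BC91} for $s=t$; Bender, Canfield and Richmond \cite{BCR}]\label{thm:old}
Define $T_\bullet=s+T_\bullet^2+2T_\bullet T_\circ$ and $T_\circ=t+T_\circ^2+2T_\bullet T_\circ$. In each genus, the series of rooted maps, with weight $s$ per vertex and $t$ per face, is rational in $T_\bullet$ and $T_\circ$.
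\end{thm}

The series $T_\bullet$ and $T_\circ$ count trees, so one expects a combinatorial reason for this. Lepoutre \cite{Lep} found one for $s=t$, by opening a \emph{bicolorable} map (one whose faces are properly colored black and white) into a unicellular blossoming map. Albenque and Lepoutre \cite{AL} then treated $s\neq t$, and Do\l\k{e}ga and Lepoutre \cite{DL} treated non-orientable surfaces. These bijections allow arbitrary degrees, but the proofs of rationality only cover $4$-valent bicolorable maps, which encode the maps of Theorem~\ref{thm:old}. The problem of allowing other degrees, starting with degree $6$, is raised in \cite{Lep}.

We solve this problem, in the larger class of bipartite maps (or hypermaps). Fix $d\geq3$. A map whose vertices are properly colored black and white receives a weight $t$ per face, $p_k$ per black vertex of degree $k$, and $q_k$ per white vertex of degree $k$. We always take $p_k=0$ for $k>d$. Let $M_g$ be the series of these maps in genus $g$, rooted at an edge. Put $P(x)=\sum_kp_kx^{k-1}$ and $Q(y)=\sum_kq_ky^{k-1}$. The relevant series of trees are those of Bousquet-M\'elou and Schaeffer \cite{BMS}. They are the coefficients of
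\[
x(z)=z^{-1}+\sum_{i\geq1}X_iz^{i-1},\qquad y(z)=\sum_{j=0}^dY_jz^{j-1},
\]
and are determined by
\begin{equation}\label{eq:trees}
X_i=[z^{1-i}]\,Q(y(z))\quad(i\geq1),\qquad Y_j=t\,\ind_{j=0}+[z^{1-j}]\,P(x(z))\quad(0\leq j\leq d).
\end{equation}
We write $R=Y_0$. The equations for $X_1,\dots,X_d,Y_0,\dots,Y_d$ form a closed system. We set $\Delta=\det(I-J)$, where $J$ is the Jacobian matrix of its right-hand side.

\begin{thm}\label{thm:main}
Assume that $q_k=0$ for $k>d$. For every $g\geq1$,
\[
M_g=\frac{N_g}{\Delta^{5g-3}}\qquad\text{with}\qquad N_g\in\Z[X_1,\dots,X_d,Y_1,\dots,Y_d,R,R^{-1}].
\]
In this ring $\Delta$ is irreducible and does not divide $N_g$. Explicitly,
\begin{equation}\label{eq:res}
\Delta=\pm R^{-d}\,\Res_z\Big(-1+\sum_{i=2}^d(i-1)X_iz^i,\ \ Rz^d-\sum_{j=2}^d(j-1)Y_jz^{d-j}\Big).
\end{equation}
\end{thm}

General maps with prescribed vertex degrees are the case $q_k=\ind_{k=2}$, and the Ising model on maps is obtained by a classical substitution \cite{BMS}. Our proof of rationality does not need the white degrees to be bounded. The choice $q_k=s$ for all $k$ then answers the question of \cite{Lep}, with the two face weights of \cite{AL}.

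\begin{thm}\label{thm:bicol}
Let $BC_g$ count edge-rooted bicolorable maps of genus $g\geq0$, with weight $s$ per black face, $t$ per white face, and $p_k$ per vertex of degree $2k\leq 2d$. Then $BC_g$ is rational in $p_1,\dots,p_d$ and in the series defined by
\[
T_\bullet=s+\sum_{k,j}p_k\binom kj\binom{k-1}jT_\bullet^{k-j}T_\circ^j,\qquad
T_\circ=t+\sum_{k,j}p_k\binom kj\binom{k-1}jT_\circ^{k-j}T_\bullet^j.
\]
\end{thm}

Both results rest on the following correspondence, whose terms are defined in Section~\ref{sec:mobiles}.

\begin{thm}\label{thm:signed}
There is an explicit closure operation from feasible unicellular mobiles to bipartite maps with a pointed face. It preserves the genus and the degree of each black and white vertex. For every pointed map, the signs of the mobiles that close to it add up to $1$.
\end{thm}

In the known bijections in positive genus \cite{CMS,Ch,Lep}, the unicellular object carries labels that must be consistent along its $2g$ independent cycles. Enforcing this brings in the small roots of a characteristic polynomial, and one must then prove that they disappear. For $4$-valent maps there is a single small root, and the symmetry argument of \cite{Lep} removes it. We avoid these roots altogether. Consistency of the labels says that a certain flow on the map has homology class zero. We allow \emph{all} real classes, and integrate with respect to the Euler characteristic. Each map is still counted once, and only local conditions remain. The series of mobiles is then an explicit finite sum of products of entries of finite matrices.

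Let us describe how this relates to earlier work. Rational parametrizations with controlled degrees were known by non-bijective methods. Chapuy and Fang \cite{CF} obtained the case $s=t$ of Theorem~\ref{thm:bicol}, with bounds on the denominators, from functional equations. Rationality for hypermaps can be derived from the topological recursion \cite{CEO,Ey,BCCG}. Borot, Giacchetto and Merkens \cite{BGM} recently gave a bijective form of that recursion for maps, by iterating Tutte's decomposition; the passage from their formulas to the spectral curve is analytic. Exponents such as $5g-3$ are known for maps and hypermaps without control of the degrees \cite{AG,KZ}, and for regular maps \cite{EW}. We are not aware of an earlier statement of the exact form in Theorem~\ref{thm:main}. Bijective proofs of rational parametrizations for hypermaps with arbitrary degrees have so far been planar \cite{BMS,AB,AMT}.

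Several of our tools are borrowed. Mobiles are due to Bouttier, Di Francesco and Guitter \cite{BDG}, and were used in higher genus by Chapuy \cite{Ch}. We use the version with buds and weights of Bernardi and Fusy \cite{BF}. Left-connectedness, and its link with unicellular objects, come from Bernardi and Chapuy \cite{BeCh}. The reduction to schemes follows \cite{CMS}. The polytope of homology classes of Eulerian coorientations was studied by Cossarini and Dehornoy \cite{CD}, for other purposes. The new ingredients are the computation of the Euler characteristic (Theorem~\ref{thm:euler}) and its use in enumeration, including the removal of the pointed face (Proposition~\ref{prop:unpoint}).

Unlike that of \cite{Lep}, our correspondence is signed, and we do not claim a cancellation-free formula. It applies to orientable surfaces only. The value of the exponent in Theorem~\ref{thm:main} also requires an elementary analytic estimate; all the rest is formal.

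\medskip

{\bf Organization of the paper:} Section~\ref{sec:weights} introduces weightings and computes the Euler characteristic of the left-connected ones. Section~\ref{sec:mobiles} translates this into Theorem~\ref{thm:signed}. In Section~\ref{sec:enum} we count mobiles, remove the pointed face, and prove Theorem~\ref{thm:bicol}. Section~\ref{sec:denominator} determines the denominator and completes the proof of Theorem~\ref{thm:main}.

{\bf Notation:} Generating series are power series in $p_1,\dots,p_d$ with coefficients in $\Z[t,t^{-1},q_1,q_2,\dots]$. We write $n_v$, $n_e$, $n_f$ for the numbers of vertices, edges and faces of a map.

\section{Weightings in higher genus}\label{sec:weights}

\subsection{General}

We encode a map by a set $H$ of \emph{darts} (half-edges), a permutation $\sigma$ whose cycles are the vertices, and a fixed-point-free involution $\alpha$ whose cycles are the edges. The faces are the cycles of $\varphi=\sigma\circ\alpha$. We view a dart $h$ as a step from the vertex of $h$ to the vertex of $\alpha(h)$, so that every face is a closed walk. The set of edges is $E$.

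\begin{defn}[oriented map]
A map is \emph{oriented} if each edge $e$ has a black dart $e^\bullet$ and a white dart $e^\circ$. The edge is directed from $e^\bullet$ to $e^\circ$. A vertex is \emph{black} (resp.\ \emph{white}) if all its darts are.
\end{defn}

Bipartite maps are the oriented maps in which every vertex is black or white. A vertex of neither color will be needed in Section~\ref{sec:enum}. For $a\in\RR^E$ and a vertex $v$, let
\[
\dv a(v)=\sum_{e^\bullet\in v}a(e)-\sum_{e^\circ\in v}a(e).
\]
We call $a$ a \emph{circulation} if $\dv a=0$.

\begin{defn}[weighting]
A \emph{weighting} of an oriented map $m$ is a vector $w\in\RR_{\geq0}^E$ such that $w-1$ is a circulation. The set of weightings is $\Pi(m)$.
\end{defn}

In a bipartite map, this says that the weights around each vertex add up to its degree. If $m$ has no directed cycle, then $\Pi(m)$ is a polytope. It contains $w=1$. Hence its relative interior is defined by $w>0$, and
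\begin{equation}\label{eq:dim}
\dim\Pi(m)=n_e-n_v+1=n_f-1+2g.
\end{equation}

We use the Euler characteristic $\chi$ of bounded polyhedral sets, not necessarily closed (see \cite[Chapter~4]{vdD}). It is linear on indicator functions. It equals $(-1)^k$ on a relatively open polytope of dimension $k$, and $1$ on a nonempty closed polytope. If every line of some fixed direction meets a set in a half-open interval or not at all, then that set has $\chi=0$.

\subsection{Structure of the set of weightings}

Let $w\in\RR^E_{\geq0}$. An edge with $w(e)=0$ is a \emph{zero edge}, and its white dart is a \emph{stop}.

\begin{defn}[source, sector, parent]
A \emph{source} is a face that contains no stop. The \emph{sector} $\Sec(e)$ of a zero edge $e$ is the word $\varphi(e^\circ),\varphi^2(e^\circ),\dots$, read up to and including the first stop. Sources and sectors partition $H$. The \emph{parent} of $\Sec(e)$ is the source or sector that contains $e^\bullet$.
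\end{defn}

\begin{defn}[left-connected]
We say that $w$ is \emph{left-connected} to a face $f$ if $f$ is the only source and the parent relation has no cycle. For $\Omega\subset\RR^E_{\geq0}$, the set of such $w\in\Omega$ is denoted $\Omega^f$.
\end{defn}

This property depends only on the set of zero edges. The main result of this section is the following.

\begin{thm}\label{thm:euler}
Let $m$ be an oriented map with no directed cycle, and let $f$ be a face of $m$. Then $\chi(\Pi(m)^f)=1$.
\end{thm}

The proof is an inclusion--exclusion on sources and cycles. We first describe them without reference to $w$.

\begin{defn}[obstacle]
An \emph{obstacle} is either a face, or a cyclic sequence $(e_1,\dots,e_k)$ of distinct edges such that $e_i^\circ$ and $e_{i+1}^\bullet$ lie on a common face for each $i$. The \emph{trace} of a face is its set of darts. The \emph{trace} of $(e_1,\dots,e_k)$ consists of the darts met by $\varphi$ strictly between $e_i^\circ$ and $e_{i+1}^\bullet$, for some $i$. An obstacle \emph{occurs} in $w$ if its trace contains no stop and, in the second case, all the $e_i$ are zero edges.
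\end{defn}

The obstacles that occur in $w$ are exactly the sources and the cycles of the parent relation. Let $\Omega\subset\RR^E_{\geq0}$ be a polytope. For a set $C$ of obstacles, let $\Omega_C$ be the set of $w\in\Omega$ in which all elements of $C$ occur. Then
\begin{equation}\label{eq:IE}
\chi(\Omega^f)=\sum_{C\ni f}(-1)^{|C|-1}\chi(\Omega_C).
\end{equation}

\begin{lem}\label{lem:key}
Let $m$ be an oriented map, or a disjoint union of such maps. Let $C$ be a set of obstacles that all occur in some $w\in\RR^E_{\geq0}$. Let $L$ be the union of their traces, let $K$ be the set of edges of the cyclic sequences in $C$, and put
\[
\delta(e)=\ind_{e^\bullet\in L}-\ind_{e^\circ\in L}.
\]
\begin{enumerate}
\item[(a)] No dart of an edge of $K$ lies in $L$, and $\delta$ is a circulation.
\item[(b)] Let $\delta'\neq0$ be equal to $\delta$, or obtained from $\delta$ by setting some coordinates to zero. Let $\Omega$ be a polytope that is the intersection of $\RR^E_{\geq0}$ with a polyhedron invariant under $\RR\delta'$. Then $\chi(\Omega_C)=0$.
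\item[(c)] If $\delta=0$, then $L\cup\{e^\bullet:e\in K\}$ is the set of darts of a set $S$ of vertices. The edges between $S$ and its complement are exactly those of $K$, and
\[
\sum_{v\in S}\dv(w-1)(v)=-|K|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The part of a trace between $e_i^\circ$ and $e_{i+1}^\bullet$ is the prefix of $\Sec(e_i)$ that ends just before $e_{i+1}^\bullet$. Distinct cycles of the parent relation are disjoint. So these prefixes lie in distinct sectors, and $e_{i+1}^\bullet\notin L$. Also $e_i^\circ\notin L$, since it is a stop.

We have $\varphi(e_i^\circ)=\sigma(e_i^\bullet)$. The above prefix is therefore a walk, possibly empty, from the vertex of $e_i^\bullet$ to that of $e_{i+1}^\bullet$. Thus $L$ splits into closed walks with no common dart, and $\delta$ is the sum of their unit flows.

(b) Take $w_0\in\Omega_C$ and consider $w_0+r\delta'$ for $r\in\RR$. By (a), the weights on $K$ do not change. An edge with $\delta'(e)=1$ has $e^\circ\notin L$, so it only imposes the weak inequality $r\geq-w_0(e)$. An edge with $\delta'(e)=-1$ has $e^\circ\in L$, so it imposes the strict inequality $r<w_0(e)$. There is no other constraint. Both kinds of edges exist because $\Omega$ is bounded. Hence the line meets $\Omega_C$ in a half-open interval.

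(c) Write $L^+=L\cup\{e^\bullet:e\in K\}$. By the definition of traces,
\begin{equation}\label{eq:Lplus}
L^+=\varphi\big(L\cup\{e^\circ:e\in K\}\big).
\end{equation}
If $\delta=0$, then $\alpha(L)=L$, and \eqref{eq:Lplus} reads $L^+=\varphi\alpha(L^+)=\sigma(L^+)$. So $L^+$ is a union of vertices. An edge has exactly one dart in $L^+$ if and only if it belongs to $K$, and this dart is then black. Each such edge contributes $w(e)-1=-1$ to the sum, and the other edges contribute $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Apply \eqref{eq:IE} to $\Omega=\Pi(m)$. By Lemma~\ref{lem:key}(a) and (b), only the sets $C$ with $\Omega_C\neq\emptyset$ and $\delta=0$ can contribute. For such a set, (c) gives $K=\emptyset$, because $w-1$ is a circulation. Since $m$ is connected and $f\in C$, the set $S$ then contains all vertices. So $C$ is the set of all faces, and $\Omega_C$ is the relative interior of $\Pi(m)$. By \eqref{eq:dim}, this term equals $(-1)^{n_f-1}(-1)^{n_f-1+2g}=1$.
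\end{proof}

\begin{rem}\label{rem:geodesic}
Let $m$ be bipartite. Direct each dual edge from the face of $e^\bullet$ to the face of $e^\circ$. The dual edges around a vertex of $m$ form a closed directed walk, so the dual is strongly connected. Let $\ell$ be the directed distance from $f$, and put
\[
w(e)=1+\ell(\text{face of }e^\bullet)-\ell(\text{face of }e^\circ).
\]
Then $w\geq0$, and $w-1$ is an integer combination of face boundaries. The only source is $f$, and $\ell$ decreases from a sector to its parent. So $w\in\Pi(m)^f$. This \emph{geodesic weighting} is the one behind the bijections of \cite{BDG,Ch}. Theorem~\ref{thm:euler} allows us to use the whole of $\Pi(m)^f$ in place of this single point.
\end{rem}

\section{Closing and opening mobiles}\label{sec:mobiles}

\subsection{Mobiles and their closure}

\begin{defn}[mobile]
A \emph{mobile} is a map with \emph{square} and \emph{round} vertices, and with some dangling half-edges called \emph{buds}, attached to square vertices. The darts at square vertices are black or white, and buds are black. Each edge is either a \emph{plain edge}, which joins a black dart to a white dart, or a \emph{spoke}, which joins a white dart to a round vertex. The mobile is \emph{balanced} if it has as many buds as spokes.
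\end{defn}

Unless stated otherwise in the enumeration, each square vertex is black or white; Proposition~\ref{prop:bij} does not need this. Let $H$ be the set of darts at square vertices, with rotation $\sigma$. The white darts of spokes are called \emph{stops}. The rotations at round vertices define a permutation $\tau$ of the stops. The \emph{tour} of the mobile is the permutation of $H$ given by
\[
\psi(h)=\begin{cases}\sigma\alpha(h)&\text{if $h$ is on a plain edge,}\\ \sigma(h)&\text{if $h$ is a bud,}\\ \sigma\tau(h)&\text{if $h$ is a stop.}\end{cases}
\]
Its cycles are the faces of the mobile, which is \emph{unicellular} if $\psi$ has a single cycle.

\begin{defn}[closure]
Let $u$ be a balanced unicellular mobile. Along its tour, read buds as opening parentheses and stops as closing ones, and match them cyclically. Whenever a bud $b$ is matched with a stop $h$, join $b$ and $\tau(h)$ into an edge. Then erase the round vertices. The resulting oriented map is the \emph{closure} of $u$.
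\end{defn}

We will see that the closure has one face for each round vertex, and one more face, at which we point it.

\subsection{The opening}

\begin{defn}[opening]
Let $m$ be an oriented map with a set of zero edges that is left-connected to $f$. Cut each zero edge $e$ into a bud $e^\bullet$ and a stop $e^\circ$. For a stop $h$, let $\tau(h)$ be the previous stop on its face. This defines a mobile, called the \emph{opening}.
\end{defn}

On the surface, this amounts to placing a round vertex in each face other than $f$, and drawing a spoke from it to the corner preceding each stop of that face. The next statement is a form of the correspondence in \cite{BeCh}. We include the short proof.

\begin{prop}\label{prop:bij}
Opening and closure are inverse bijections between
\begin{itemize}
\item oriented maps with a pointed face $f$ and a set of zero edges left-connected to $f$, and
\item balanced unicellular mobiles.
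\end{itemize}
They preserve the genus and the square vertices with their darts. Round vertices correspond to faces other than $f$.
\end{prop}

\begin{proof}
In the opening, $\psi=\varphi$ on the darts of plain edges. For a zero edge $e$, the dart $\psi(e^\bullet)=\varphi(e^\circ)$ is the first dart of $\Sec(e)$. The last dart $h$ of $\Sec(e)$ satisfies $\tau(h)=e^\circ$, so that $\psi(h)=\varphi(e^\bullet)$. The tour is thus obtained from the cycle $f$ by inserting, recursively, the word $\Sec(e)$ right after $e^\bullet$. The parent relation is a tree rooted at $f$, so every dart is reached and the mobile is unicellular. Moreover $e^\bullet$ is matched with $h$. The closure therefore restores $e$.

Conversely, let $u$ be balanced and unicellular. Let $e$ be the edge created from a bud $b$ matched with a stop $h$, so that $e^\bullet=b$ and $e^\circ=\tau(h)$. In the closure, $\varphi(e^\circ)=\psi(b)$ and $\varphi(b)=\psi(h)$. Started at $e^\circ$, the permutation $\varphi$ thus follows the tour from $\psi(b)$ to $h$, jumping from each inner bud to the dart that follows its partner. The word read in this way is $\Sec(e)$. It follows that $\tau(h)$ is the stop preceding $h$ on its face, and that the parent relation is the nesting of parentheses. The darts at the outermost level form one more cycle $f$ of $\varphi$, which is the only source. So the new edges are left-connected to $f$, and opening them gives back $u$.

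Finally, the mobile has $n_v+n_f-1$ vertices, $n_e$ edges and one face. By Euler's formula it has the genus of $m$.
\end{proof}

\begin{defn}[feasible mobile, sign]
A \emph{weighting} of a mobile $u$ gives a positive weight to each plain edge, and weight $0$ to buds and spokes, so that $\dv(w-1)$ vanishes at every square vertex. (Buds and stops are included in this divergence.) The set of weightings is $\Pi(u)$. The mobile is \emph{feasible} if $\Pi(u)\neq\emptyset$, and its \emph{sign} is $\chi(\Pi(u))$.
\end{defn}

Summing the divergence over all square vertices shows that a feasible mobile is balanced. When every square vertex is black or white, the sign of a feasible mobile is $(-1)^c$, where $c$ is the cycle rank of the graph of plain edges.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Fix a bipartite map $m$ with its set of darts, and a face $f$. By Proposition~\ref{prop:bij}, $\Pi(m)^f$ is the disjoint union of the sets $\Pi(u)$, over the mobiles $u$ that close to $(m,f)$. Take Euler characteristics and apply Theorem~\ref{thm:euler}.
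\end{proof}

\begin{ex*}
There are $5$ rooted toroidal maps with one black and one white vertex, both of degree $4$. Each has two faces, which gives $10$ pointed maps. The corresponding rooted mobiles have one round vertex. There are $12$ of them with one spoke, $6$ with two spokes, and $4$ with three spokes. Their signs are respectively $+$, $-$ and $+$, and indeed $12-6+4=10$.
\end{ex*}

\section{Enumeration and rationality}\label{sec:enum}

In this section the white degrees are unrestricted. Let $\ring$ be the ring generated by $t$, the $p_k$, the $Y_j$, $R^{-1}$, $\Delta^{-1}$, and the coefficients in $z$ of $Q^{(r)}(y(z))/r!$ for $r\geq0$. It contains the $X_i$. Our goal is the following statement.

\begin{thm}\label{thm:ring}
For every $g\geq0$, the series $M_g$ belongs to $\ring$.
\end{thm}

We use three series of unicellular mobiles of genus $g$ with marked square vertices. Each marked vertex has a distinguished dart, carries no weight, and may have degree larger than $d$. All other square vertices are black or white and carry their usual weight. Round vertices have weight $t$, and a mobile $u$ is counted with the factor $\chi(\Pi(u))$. The indices $n$, $i$, $j$ are positive.

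\begin{center}
\begin{tabular}{|c|p{12.5cm}|}
\hline
$U_{n,g}$ & One marked black vertex, of degree $n$.\\
\hline
$V_{n,g}$ & One marked vertex with $n$ black darts and one white dart. The white dart is the distinguished one, and is called the \emph{hook}. It may not lie on a plain loop.\\
\hline
$W_{i,j,g}$ & Two marked black vertices $v_1$, $v_2$, of degrees $i$, $j$. In the definition of $\Pi(u)$, the conditions at these two vertices are replaced by $\dv(w-1)(v_1)=-\dv(w-1)(v_2)\leq0$.\\
\hline
\end{tabular}
\end{center}

In all three cases, feasible mobiles are balanced. Every plain edge has a black dart, and the hook has weight at most $d$. Hence all weights are at most $D=d+n$ (resp.\ $D=d+i+j$).

\subsection{Trees and transfer matrices}

Consider a tree of unmarked vertices that hangs from the rest of a mobile by one edge. Its weights are forced from the leaves inwards, and they are integers. Put
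\[
\lambda=[z]\,Q(y(z)),\qquad a_k=[z^{-k}]\,P'(x(z)),\qquad b_k=[z^{-k}]\,Q'(y(z)).
\]
Define matrices with indices in $\{0,\dots,D\}$ by
\[
\hat A_{ij}=a_{i+j-1},\qquad \hat B_{ij}=b_{i+j-1},\qquad B_{ij}=b_{i+j-2},\qquad \Lambda=\operatorname{diag}(1-\lambda,1,\dots,1),
\]
and by $A_{00}=R$, $A_{ij}=a_{i+j-2}$ for $i,j\geq1$, the other entries of $A$ being zero. Since $a_k=0$ for $k>d-2$, the rows and columns of $A$ and $\hat A$ with index at least $d$ vanish.

\begin{lem}\label{lem:trees}
For $i\geq1$, the series $X_i$ (resp.\ $Y_i$) counts the trees with a white (resp.\ black) top vertex that hang by an edge of weight $i$. The series $\lambda$ (resp.\ $R$) counts those with a white (resp.\ round) top vertex that hang by a spoke. Moreover
\[
R(1-\lambda)=t\qquad\text{and}\qquad\det(I-\hat A\hat B)=\det(\Lambda-AB)=\Delta .
\]
\end{lem}

\begin{proof}
Decompose a tree at its top vertex, recording a dart of weight $i$ by $z^{i-1}$. This gives the equations \eqref{eq:trees}, except that the equation for $Y_0$ is replaced by $R=t/(1-\lambda)$. To compare the two systems, treat the $X_i$ and $Y_j$ as indeterminates and put
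\[
F_i=X_i-[z^{1-i}]Q(y),\qquad G_j=Y_j-t\ind_{j=0}-[z^{1-j}]P(x),\qquad \tilde G_0=R(1-\lambda)-t.
\]
The derivatives $x'P(x)$ and $y'Q(y)$ have no term in $z^{-1}$. This means that
\[
[z]P(x)=\sum_{i=1}^d(i-1)X_i(Y_i-G_i),\qquad R\lambda=\sum_{i=1}^d(i-1)Y_i(X_i-F_i).
\]
Hence $\tilde G_0=G_0+\sum_{i=1}^d(i-1)(Y_iF_i-X_iG_i)$. So the two systems have the same unique solution, and the same Jacobian determinant at this solution. After eliminating the variables $X_i$, their Jacobian matrices are $I-\hat A\hat B$ and $\Lambda-AB$, restricted to the indices $0,\dots,d$. Larger indices do not change the determinants.
\end{proof}

In particular, the entries of $\hat\Gamma=(I-\hat A\hat B)^{-1}$ and of $\Gamma=(\Lambda-AB)^{-1}$ lie in $\ring$. We write $\rho=1/(1-\lambda)=R/t$.

\subsection{Reducing a mobile to a scheme}\label{subs:scheme}

\begin{defn}[core, node, branch, scheme]
The \emph{core} of a mobile is obtained by deleting the buds, and then repeatedly deleting unmarked vertices of degree $1$. Its \emph{nodes} are the marked vertices and the vertices of degree at least $3$. They cut the core into paths called \emph{branches}. The \emph{scheme} is the unicellular map obtained by replacing each branch by an edge. It records the type of each node, and the positions of the branches among the darts of the marked vertices.
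\end{defn}

By Euler's formula, each of our three families has finitely many schemes. They have no automorphisms, because a dart is distinguished.

\begin{prop}\label{prop:scheme}
The series $U_{n,g}$, $V_{n,g}$ and $W_{i,j,g}$ belong to $\ring$.
\end{prop}

\begin{proof}
\emph{Step 1: a finite sum.} Fix a scheme $\mathfrak s$, and let $\mathcal E$ be the set of ends of its branches at square nodes. Cut the box $[0,D]^{\mathcal E}$ by all hyperplanes $\sum_h\epsilon_h\omega_h=k$, with $\epsilon_h\in\{0,\pm1\}$ and $k\in\Z$. This gives finitely many relatively open convex cells.

Let $u$ be a feasible mobile with scheme $\mathfrak s$. The weights of its hanging trees are fixed integers. So two consecutive weights on a branch have a fixed integer sum. The restriction map $\Pi(u)\to[0,D]^{\mathcal E}$ is therefore affine and injective. Its image is defined by the conditions at the nodes, by the relations between the two ends of each branch, and by the positivity of plain edges. Each of these compares some $\sum_h\epsilon_h\omega_h$ with an integer, so the image is a union of cells. Exchanging two summations, we find that the series to be computed equals
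\begin{equation}\label{eq:cells}
\sum_{\mathfrak s}\ \sum_{\text{cells }c}(-1)^{\dim c}\,\Phi(\mathfrak s,c).
\end{equation}
Here $\Phi(\mathfrak s,c)$ counts, without signs, the weighted mobiles with scheme $\mathfrak s$ whose weights on $\mathcal E$ form a chosen point $\omega$ of $c$. Once $\omega$ is fixed, the nodes and the branches are filled independently. So $\Phi(\mathfrak s,c)$ is zero or a product of the following factors.

\emph{Step 2: nodes.} An unmarked black node whose branch ends have weights $\omega_1,\dots,\omega_r$ contributes
\[
[z^{\,r-\omega_1-\dots-\omega_r}]\ \frac{P^{(r-1)}(x(z))}{(r-1)!},
\]
which is read as zero if the exponent is not an integer. For a white node, replace $P$ and $x$ by $Q$ and $y$. The marked vertices have finitely many other darts, with bounded integer weights. Together they contribute a polynomial in the $X_i$ and $Y_j$. All these factors lie in $\ring$. A round node of degree $r$ contributes $t\rho^r$. We keep $t$ at the node, and give one factor $\rho$ to each incident branch end.

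\emph{Step 3: branches.} On a branch, a black (resp.\ white) vertex between weights $w$ and $w'$ contributes $a_{w+w'-2}$ (resp.\ $b_{w+w'-2}$). A round vertex contributes $t\rho^2=R\rho$.

Suppose that the weights of the branch are not integers. Then it has no spoke, and the fractional parts alternate between some $\theta$ and $1-\theta$. Two consecutive weights with integer parts $i$ and $j$ add up to $i+j+1$. So the transfer matrices are $\hat A$ and $\hat B$. Depending on the colors of its ends, the branch contributes an entry of $\hat\Gamma$, $\hat\Gamma\hat A$ or $\hat B\hat\Gamma$.

Suppose now that the weights are integers. The transfer matrix is $B$ at a white vertex, and $\Lambda^{-1}A$ at a vertex that is black or round. Note that $(I-\Lambda^{-1}AB)^{-1}=\Gamma\Lambda$. Including the factors $\rho$ from Step~2, a branch with end weights $i$ and $j$ contributes
\begin{itemize}
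\item $(\Gamma A)_{ij}$ if both ends are white darts,
\item $\Gamma_{ij}$ if only the first end is a white dart,
\item $(\Lambda^{-1}B\Gamma)_{ij}$ if neither end is a white dart.
\end{itemize}
For a branch from the hook to its own vertex, we subtract the identity matrix from $\Gamma$ or $\hat\Gamma$, which excludes the plain loop.

Only row $0$ of $\Lambda^{-1}B\Gamma$ is not visibly in $\ring$. Row $0$ of the identity $(\Lambda-AB)\Gamma=I$ gives
\begin{equation}\label{eq:short}
(\Lambda^{-1}B\Gamma)_{0j}=\frac{\Gamma_{0j}}R-\frac{\ind_{j=0}}t .
\end{equation}
Thus \eqref{eq:cells} lies in $\ring[t^{-1}]$.

\emph{Step 4: negative powers of $t$ cancel.} Expand \eqref{eq:short} on each branch between two round nodes. Call the branch \emph{short} when the term $-1/t$ is chosen. Each round node has weight $t$. So a term in which the short branches form a forest lies in $\ring$. We cancel the other terms in pairs.

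In such a term, repeatedly delete vertices of degree at most $1$ from the graph of short branches. A nonempty subgraph $\Sigma$ of the scheme remains. It contains no marked vertex, so some dart at a vertex of $\Sigma$ is not in $\Sigma$. Let $h$ be the first such dart in the tour of the scheme, started at the distinguished position of the first marked vertex. Let $v$ be its vertex. Let $\beta$ be the interval of darts around $v$ that runs from the last dart of $\Sigma$ before $h$ up to $h$. The complementary interval $\beta'$ contains a dart of $\Sigma$.
\begin{itemize}
\item If $|\beta'|\geq2$, split $v$ into two round nodes carrying $\beta$ and $\beta'$, joined by a new short branch.
\item If $|\beta'|=1$, contract the short branch that contains the dart of $\beta'$. It is not a loop, since it would otherwise bound a second face, of degree $1$.
\end{itemize}
Both operations give a scheme of the same genus, and preserve $h$ and $\beta$. They are inverse to each other. They change neither the cell nor any other factor, and they multiply the term by $t\cdot(-1/t)=-1$.
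\end{proof}

\subsection{Removing the pointed face}

Let $M_{n,g}$ count bipartite maps of genus $g$ with a marked black vertex of degree $n$, which carries no weight and has a distinguished dart. Then $M_g=\sum_{k\leq d}p_kM_{k,g}$, and Theorem~\ref{thm:signed} gives
\[
U_{n,g}=\frac{\partial M_{n,g}}{\partial t}.
\]
An integration in $t$ could create logarithms, so we proceed differently. We regard an isolated vertex as a planar map with one face. Accordingly $M_{0,g}=t\ind_{g=0}$ and $U_{0,g}=\ind_{g=0}$. We also set $W_{i,j,g}=0$ if $ij=0$ or $g<0$. The following identity is a signed analogue of Tutte's equation.

\begin{prop}\label{prop:unpoint}
For $n\geq1$ and $g\geq0$,
\begin{equation}\label{eq:unpoint}
V_{n,g}=\sum_{k=1}^dp_k\,U_{n+k-1,g}+\sum_{i+j=n-1}\Big(\sum_{g_1+g_2=g}U_{i,g_1}M_{j,g_2}+W_{i,j,g-1}\Big).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:bij}, $V_{n,g}$ is a sum over pairs $(m,f)$, where $m$ is an oriented map with a hooked vertex and $f$ is a face that carries no weight. Let $e$ be the edge that contains the hook. The pair is counted $\chi(\Omega^f)$ times, where $\Omega=\Pi(m)$ if $e$ is not a loop, and $\Omega=\{w\in\Pi(m):w(e)=0\}$ otherwise.

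If $e$ is not a loop, then $m$ has no directed cycle, and $\chi(\Omega^f)=1$ by Theorem~\ref{thm:euler}. The edge $e$ leads to a black vertex of some degree $k$. Contracting it gives the first sum in \eqref{eq:unpoint}.

Suppose that $e$ is a loop. Write the rotation at the marked vertex as $(e^\circ,h_1,\dots,h_i,e^\bullet,h'_1,\dots,h'_j)$. Let $m'$ be obtained by deleting $e$ and splitting this vertex into $v_1=(h_1,\dots,h_i)$ and $v_2=(h'_1,\dots,h'_j)$, with distinguished darts $h_1$ and $h_1'$. This operation is reversible. On the face cycles it simply erases $e^\bullet$, which precedes $h_1$, and $e^\circ$, which precedes $h_1'$. Either $m'$ is connected of genus $g-1$, or it has two components $m_1\ni v_1$ and $m_2\ni v_2$ whose genera add up to $g$. The polytope $\Omega$ consists of the $w\geq0$ on $m'$ such that $\dv(w-1)$ vanishes outside $\{v_1,v_2\}$. Put
\[
\mu(w)=\dv(w-1)(v_1)=-\dv(w-1)(v_2).
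\]

Apply \eqref{eq:IE} in $m$, and let $C$ give a nonzero term. Since $e$ is a loop, setting $\delta(e)$ to zero leaves a circulation. So Lemma~\ref{lem:key}(b) shows that $\delta$ vanishes outside $e$. We have $e^\circ\notin L$, because $w(e)=0$. If also $e^\bullet\notin L$, then $\delta=0$. As in the proof of Theorem~\ref{thm:euler}, $L$ would then contain all darts, which is a contradiction. Hence $e^\bullet\in L$, and in particular $e\notin K$.

It follows that $C$ is a set of obstacles of $m'$ for which $\delta=0$. By \eqref{eq:Lplus}, the set $S$ given by Lemma~\ref{lem:key}(c) in $m'$ satisfies
\begin{equation}\label{eq:side}
v_1\in S,\qquad v_2\notin S.
\end{equation}
(An isolated vertex is put in $S$ when its face is in $C$.) Conversely, take a set of jointly occurring obstacles of $m'$ with $\delta=0$ that satisfies \eqref{eq:side}. When it is viewed in $m$, its traces gain the dart $e^\bullet$ and nothing else, so $\Omega_C$ is unchanged. Therefore
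\begin{equation}\label{eq:loop}
\chi(\Omega^f)=\sum(-1)^{|C|-1}\chi(\Omega_C),
\end{equation}
where the sum runs over the sets $C\ni f$ of obstacles of $m'$ such that $\Omega_C\ne\emptyset$, $\delta=0$, and \eqref{eq:side} holds. On each of these $\Omega_C$, Lemma~\ref{lem:key}(c) gives $\mu=-|K|$.

\emph{Case 1: $m'$ is disconnected.} Then $\mu=0$ and $\Omega=\Pi(m_1)\times\Pi(m_2)$. So $K=\emptyset$, and $C$ is the set of faces of $m_1$. The set $\Omega_C$ is the product of the relative interior of $\Pi(m_1)$ with the closed polytope $\Pi(m_2)$. By \eqref{eq:dim}, the sum \eqref{eq:loop} is $1$ if $f$ is a face of $m_1$, and $0$ otherwise. This gives the terms $U_{i,g_1}M_{j,g_2}$.

\emph{Case 2: $m'$ is connected.} Let $\Omega'=\Omega\cap\{\mu\leq0\}$, and apply \eqref{eq:IE} to $\Omega'$ in $m'$. Circulations of $m'$ do not change $\mu$, so again only sets with $\delta=0$ contribute. There are three possibilities.
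\begin{itemize}
\item The set $S$ contains both or neither of $v_1$ and $v_2$. Then $K=\emptyset$ and $C$ consists of all faces. So $\Omega'_C$ is the relative interior of $\Omega$, cut by $\mu\leq0$. The function $\mu$ vanishes at the interior point $w=1$, and it is not constant because $m'$ is connected. The parts $\mu<0$ and $\mu=0$ are thus relatively open polytopes of consecutive dimensions, and $\chi(\Omega'_C)=0$.
\item The set $S$ contains $v_2$ but not $v_1$. Then $K\neq\emptyset$ and $\mu=|K|>0$, which is impossible in $\Omega'$.
\item Condition \eqref{eq:side} holds. Then $\Omega'_C=\Omega_C$, and we recover the terms of \eqref{eq:loop}.
\end{itemize}
So $\chi(\Omega^f)$, computed in $m$, equals $\chi((\Omega')^f)$, computed in $m'$. By Proposition~\ref{prop:bij}, the sum over $(m',f)$ is $W_{i,j,g-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
In \eqref{eq:unpoint}, the term with $i=0$ and $g_1=0$ is $M_{n-1,g}$. Every other series $M_{j,g_2}$ that appears with a nonzero coefficient has $j<n-1$. By Proposition~\ref{prop:scheme} and induction on $n$, all the $M_{n,g}$ lie in $\ring$.
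\end{proof}

\subsection{Bicolorable maps}

\begin{proof}[Proof of Theorem~\ref{thm:bicol}]
In a bicolorable map, put a white vertex in each black face, join it to the corners of that face, and erase the original edges. This classical bijection shows that $BC_g$ is $M_g$ evaluated at $q_k=s$ for all $k$. Then $Q(y)=s/(1-y)$. By Theorem~\ref{thm:ring}, it suffices to express the generators of $\ring$ rationally.

For $j\geq1$, the series $Y_j$ vanishes at $p=0$. So there is a unique series $T$ with $T=\sum_{j\geq0}Y_jT^j$, and
\[
z(1-y(z))=(z-T)\,\gamma(z),
\]
where the polynomial $\gamma\in\Z[T,Y_1,\dots,Y_d][z]$ equals $1$ at $p=0$. We obtain
\[
\frac{Q^{(r)}(y(z))}{r!}=s\,(1-T/z)^{-r-1}\,\gamma(z)^{-r-1},
\]
where the first factor is expanded in $1/z$ and the second in $z$. By partial fractions, all coefficients are rational in $s$, $T$ and the $Y_j$. For $r=0$, the part with nonpositive exponents is $c/(1-T/z)$, with $c=s/\gamma(T)$. Hence
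\[
X_i=c\,T^{i-1},\qquad x(z)=\frac1z+\frac c{1-Tz}.
\]
The $Y_j$ are then polynomials in $t$, $c$, $T$ and the $p_k$. Since $\gamma(T)=1-\sum_{j\geq1}jY_jT^{j-1}$, equations \eqref{eq:trees} give
\[
T=t+[z]\,\frac{P(x(z))}{1-Tz},\qquad c=s+c\,[z]\,\frac{zP(x(z))}{(1-Tz)^2}.
\]
Substitute $z=\zeta/(1+T\zeta)$. This turns $[z]$ into $[\zeta]$, because $dz/z^2=d\zeta/\zeta^2$. It turns $x$ into $(1+T\zeta)(1+c\zeta)/\zeta$. The two equations become
\[
T=t+\sum_kp_k[\zeta^k](1+T\zeta)^k(1+c\zeta)^{k-1},\qquad c=s+c\sum_kp_k[\zeta^{k-1}](1+T\zeta)^k(1+c\zeta)^{k-1}.
\]
These say that $T=T_\circ$ and $c=T_\bullet$. They also express $s$ and $t$ as polynomials in $T_\bullet$, $T_\circ$ and the $p_k$. All generators of $\ring$ are therefore rational in these series.
\end{proof}

\section{The exact denominator}\label{sec:denominator}

From now on $g\geq1$, and $q_k=0$ for $k>d$, so that $X_i=0$ for $i>d$. Let $\free=\Z[X_1,\dots,X_d,Y_1,\dots,Y_d,R^{\pm1}]$.

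The system \eqref{eq:trees} is linear and triangular in $(t,p,q)$. Its diagonal coefficients are $1$ for $t$ and for each $p_k$, and $R^{k-1}$ for $q_k$. So $t$, the $p_k$ and the $q_k$ lie in $\free$. In particular, the $2d+1$ series of trees are algebraically independent, and $\ring=\free[\Delta^{-1}]$. It remains to identify $\Delta$ and to find its exponent.

\subsection{The Jacobian as a resultant}

\begin{lem}\label{lem:res}
Formula \eqref{eq:res} holds, and $\Delta$ is irreducible in $\free$.
\end{lem}

\begin{proof}
Let $\bar y(z)=y(1/z)$. The two polynomials in \eqref{eq:res} are $\xi=z^2x'$ and $\eta=z^d\bar y'$. Equations \eqref{eq:trees} say that
\[
\bar y=P(x)+tz+O(z^2)\quad(z\to0),\qquad x=Q(\bar y)+O(1/z)\quad(z\to\infty).
\]
Denote by a dot a first-order variation of the $X_i$ and $Y_j$, and the induced variation of $(t,p,q)$. The Laurent polynomial $\Theta=x'\dot{\bar y}-\bar y'\dot x$ has exponents between $-d-1$ and $d-1$. It satisfies
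\[
\Theta=x'\dot P(x)-\dot t/z+O(1)\quad(z\to0),\qquad \Theta=-\bar y'\dot Q(\bar y)+O(1/z)\quad(z\to\infty).
\]
So the map $(\dot t,\dot p,\dot q)\mapsto\Theta$ is triangular, with determinant $\pm R^{d(d+1)/2}$. On the other hand,
\[
z^{d+1}\Theta=\xi\cdot z^{d-1}\dot{\bar y}-z\eta\cdot\dot x .
\]
So $(\dot X,\dot Y)\mapsto\Theta$ is the Sylvester map of $\xi$ and $z\eta$. Since $\xi(0)=-1$, its determinant is $\pm\Res(\xi,\eta)$. Finally, differentiating \eqref{eq:trees} shows that $(\dot X,\dot Y)\mapsto(\dot t,\dot p,\dot q)$ has determinant $\pm\Delta R^{-d(d-1)/2}$. Comparing the three determinants gives \eqref{eq:res}.

The polynomial $\xi$ is irreducible over $\Q(X_1,\dots,X_d)$, because it is linear in $X_2$ with coprime coefficients. Up to a factor in this field, $\Res(\xi,\eta)$ is the product over the roots $\zeta$ of $\xi$ of the linear forms
\[
R-\zeta^{-2}Y_2-2\zeta^{-3}Y_3-\cdots.
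\]
As $d\geq3$, these forms are pairwise non-proportional. The Galois group permutes them transitively, so the resultant is irreducible over $\Q(X_1,\dots,X_d)$. Its coefficient of $R^d$ is $\pm1$. It is therefore irreducible in $\free$.
\end{proof}

\subsection{Growth at a critical point}

Fix a small $\varepsilon>0$, depending on $d$ and $g$, and real values $p_k,q_k\in(\varepsilon/2,\varepsilon)$ for $k\leq d$. The number of trees grows at most exponentially, so the series of trees converge for small $t>0$. Let $t_c$ be the supremum of the values of $t$ for which they all converge. From \eqref{eq:trees} we read
\[
X_3\geq q_3R^2,\qquad X_2\geq q_2R,\qquad R\geq2p_3(X_3+X_1X_2),\qquad R\geq p_iX_i\quad(2\leq i\leq d).
\]
Hence $t\leq R\leq1/(2p_3q_3)\leq2\varepsilon^{-2}$, and all series of trees have finite limits as $t\uparrow t_c$. At the limit point $\Delta=0$. Otherwise the implicit function theorem would continue all of them analytically at $t_c$, contradicting Pringsheim's theorem.

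\begin{lem}\label{lem:growth}
As $t\uparrow t_c$, the series $M_g$ converges and $\Delta^{5g-3}M_g$ remains bounded.
\end{lem}

\begin{proof}
We bound the series of pointed maps by means of the geodesic weighting of Remark~\ref{rem:geodesic}, in the spirit of \cite{CMS,Ch}. Opening this weighting sends pointed maps injectively to unicellular mobiles with integer weights. All implicit constants below are uniform for $t_c/2\leq t<t_c$.

\emph{Branches.} Call a \emph{step} a portion of a branch that starts at a round vertex and ends just before the next one, together with its buds and hanging trees. Let $\kappa$ be the series of steps. By Section~\ref{subs:scheme}, $\Gamma_{00}=\rho/(1-\kappa)$. Differentiating the second system of Lemma~\ref{lem:trees} in $t$ gives $\Gamma_{00}=\partial R/\partial t$, which is finite for $t<t_c$. So $\kappa<1$. By Cramer's rule $\Delta\Gamma_{00}$ is bounded, and therefore
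\begin{equation}\label{eq:kappa}
|\Delta|=O(1-\kappa).
\end{equation}

Consider a portion of a branch that has no round vertex and has black vertices at both ends. Its end weights lie in $\{1,\dots,d-1\}$. It can be completed into a step by adding a white vertex at each end and a round vertex at the start. The series $b_{-1},\dots,b_{d-3}$ of these white vertices are bounded below, since $b_{-1}\geq2q_3p_2$ and $b_{i-2}\geq q_iR^{i-2}$ for $i\geq2$. As $\kappa<1$, the series of such portions is bounded. So is the series of all portions without a round vertex. A branch thus consists of a part with bounded series and a possibly empty sequence of steps. Its series is $O((1-\kappa)^{-1})$.

\emph{Charges.} For the geodesic weighting, $w-1$ is a combination of face boundaries. Its algebraic intersection number with each cycle of the mobile is therefore zero. To compute this number, push the cycle slightly to its left. It then crosses edges of the map only near the square vertices that it visits. The contribution of such a vertex depends only on its color, on the weights around it, and on the two darts used. The \emph{charge} of a directed branch, or of a step, is the sum of the contributions of its inner square vertices.

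Let $\kappa(\zeta)$ count steps, with $\zeta$ marking the charge. Consider the two steps whose path contains a single square vertex, which is white of degree $3$. Its third edge has weight $3$ and lies on the left in one step and on the right in the other. So their charges differ by $2$. Each has series $R\rho\,q_3Y_3\geq c$, for a constant $c>0$. Hence
\[
|\kappa(e^{i\theta})|\leq\kappa-2c\,(1-|\cos\theta|).
\]
Uniformly in $k\in\Z$, it follows that
\[
[\zeta^k]\,\frac1{1-\kappa(\zeta)}\leq\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1-\kappa+2c(1-|\cos\theta|)}=O\big((1-\kappa)^{-1/2}\big).
\]
The same bound then holds for the series of branches with any prescribed charge.

\emph{Schemes.} With no marked vertex, there are finitely many schemes of genus $g$, each with $b\leq6g-3$ branches. Choose a spanning tree of the scheme. Fill in the nodes, whose series are bounded, and the $b-2g$ branches of the tree. Each of the $2g$ other branches closes a cycle, so its charge is now prescribed. The series of isomorphism classes of pointed maps is therefore
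\[
O\big((1-\kappa)^{-(b-2g)-g}\big)=O\big((1-\kappa)^{-(5g-3)}\big).
\]

\emph{Rooting.} A map with $n_e\leq6n_f$ has at most six times as many rootings as pointings. So these maps contribute $O((1-\kappa)^{-(5g-3)})$ to $M_g$. By Euler's formula, a map with $n_e>6n_f$ has weight at most
\[
\varepsilon^{n_v}(2\varepsilon^{-2})^{n_f}\leq\varepsilon^{2-2g}(2\sqrt\varepsilon)^{n_e}.
\]
The number of rooted maps of genus $g$ is at most exponential in $n_e$ \cite{BC86}. For $\varepsilon$ small enough, these maps thus contribute a bounded amount. We conclude by \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:ring} and Lemma~\ref{lem:res}, we can write $M_g=N/\Delta^k$, where $k\in\Z$ and $N\in\free$ is not divisible by $\Delta$. We show that $k=5g-3$.

Suppose that $k>5g-3$. By Lemma~\ref{lem:growth}, both $N$ and $\Delta$ vanish at the limit point attached to each $(p,q)\in(\varepsilon/2,\varepsilon)^{2d}$. Since they are coprime, their common zeros in $\{R\neq0\}\subset\mathbb C^{2d+1}$ form a variety of dimension at most $2d-1$. The $p_k$ and $q_k$ are regular functions on this variety. They cannot map it onto a set that contains an open box of $\RR^{2d}$. Hence $k\leq5g-3$.

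For the reverse inequality, take $p_3=q_2=1$ and set all other vertex weights to zero. Then $M_g$ counts rooted cubic maps by faces. Equations \eqref{eq:trees} reduce to $Y_1=X_1$, $X_2=R$, $X_1=X_1^2+2R$ and $R=t+2RX_1$. They give
\[
2t=X_1(1-X_1)(1-2X_1),\qquad \Delta=(1-2X_1)^2-4R=1-6X_1+6X_1^2=2\,\frac{dt}{dX_1}.
\]
So $\Delta$ has order $(t_0-t)^{1/2}$ as $t\uparrow t_0=1/(12\sqrt3)$, while $N$ stays bounded. By a theorem of Gao \cite{Gao} and duality, the number of rooted cubic maps of genus $g$ with $n$ faces is equivalent to $c_g\,n^{5(g-1)/2}(12\sqrt3)^n$, with $c_g>0$. Thus $M_g$ has order $(t_0-t)^{-(5g-3)/2}$, and $k\geq5g-3$. \qed

\end{document}
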